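# Optimal reposition time in probabilistic imperfect memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ independent memories, each filled with probability $p$ per step and able to keep its content for $\tau$ further steps. The average time needed to fill them all is known when the whole system is reset at the first expiry. We minimize this time over all adaptive strategies, including those that reset only some of the memories. The minimum is determined up to absolute constant factors for all $N$, $p$ and $\tau$, and with its exact leading coefficient in two asymptotic regimes. A simple early-reset rule attains it in both senses. When $(1-p)^{\tau+1}$ stays away from 0 and 1, the gain over the known formula is of order $\min(N,\tau)$.

## 1. Introduction

A quantum repeater [1] must hold entanglement in all of its $N$ segments at once. The links are created at random moments and can be stored only for a limited time. A stored link also blocks its memory, so it may pay to give it up before it expires. Once the model is stated, the question is purely probabilistic, and no quantum theory is needed below.

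The average waiting time was found in [2] for perfect memories and in [3] for two imperfect ones. Praxmeyer [4] obtained it for every $N$, assuming that the first expiry resets the whole system. Later analyses treat other prescribed rules by Markov chains [5], cut-offs applied to each link separately [6], and a common cut-off on a fixed clock [7, 8].

Optimal discarding is understood for a single link [9]. For small systems, optimal policies have been computed as Markov decision processes [10, 11]. That voluntary discarding can shorten the delivery time of a chain was observed in [12], and the exact optimum has recently been computed for chains of up to nine nodes [13]. These works include features, such as swapping, that are absent from the model of [4]. We know of no earlier determination of the optimum in that model for general $N$.

Here we keep the memories of [4] and leave the rule for resetting them free. Several of our tools are classical. The reset rule is modelled on Page's CUSUM procedure [14], and restarting a process to optimize a ratio of expectations is familiar from the theory of the Gittins index [15]. The constant in our asymptotic formula is of Pickands type, and its evaluation through Spitzer's identity [16] is known; see [17, section 5.8] and [18]. The main new step is an inequality that bounds every strategy in terms of one undisturbed round.

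Section 2 defines the game and states the results. Section 3 describes single rounds, section 4 deals with arbitrary strategies, and section 5 combines the two. Longer calculations are placed in the appendices.

## 2. System description

Let $N\ge2$, $\tau\ge1$, $0<p<1$ and $q=1-p$. Let $X_{i,t}$, for $1\le i\le N$ and $t\ge1$, be independent bits equal to 1 with probability $p$. A bit equal to 1 is an *arrival* in row $i$ at step $t$.

All memories are initially empty. In step $t$ the player makes attempts in any chosen empty memories. An attempt in memory $i$ creates a link, *born* at $t$, exactly when $X_{i,t}=1$. The state *at time* $t$ is the state just after these attempts.

If all memories are then occupied, the game ends, we put $\mathcal K=t$, and the state is frozen. Otherwise the player may discard any links, and must discard those born at $t-\tau$. Decisions may depend on the whole past and on independent random seeds. We write $\mathcal F_t$ for the information contained in the seeds and the first $t$ columns of the array. The quantity to be found is
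$$K^*=\inf_{\text{strategies}}\mathbb E\,\mathcal K .$$

We use the abbreviations
$$w=\tau+1,\quad \varepsilon=q^{w},\quad \alpha=-\ln q,\quad M_0=(1-\varepsilon)^N,\quad p'=\frac p{1-\varepsilon},\quad q'=1-p'.$$

### 2.1. Perfect memories and complete resets

Let $K_\infty$ be the mean time until every row has had an arrival. This is the waiting time for perfect memories, and clearly $K^*\ge K_\infty$. The first arrival in a row is distributed as $\lceil E/\alpha\rceil$, with $E$ standard exponential. The maximum of $N$ such exponentials has mean $\sum_{j\le N}1/j$, so
$$\max\{1,\alpha^{-1}\ln(N+1)\}\le K_\infty\le1+\alpha^{-1}(1+\ln N).\tag{1}$$

The main result of [4] is the mean for the strategy that resets everything at the first expiry. In our notation it reads
$$K_{\rm P}=\frac{1-(1-q^\tau)^N+(1-q^N)\Big[1+\sum_{j=1}^{\tau-1}\big(1-(1-q^j)^N\big)\Big]}{M_0\,(1-q'^N)} .\tag{2}$$

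### 2.2. Imperfect memories with a free choice of strategy

Put
$$v=\frac{N\varepsilon^2}{1-\varepsilon},\qquad B=\ln\big(1+\min\{N,1/v\}\big),\qquad F=\frac{1+B/\alpha}{M_0}.\tag{3}$$

For $0<\gamma\le1$, the rule $\mathcal R_\gamma$ is played in rounds, each starting with all memories empty. Every empty memory attempts in every step. If $m>0$ memories are still empty after $s$ steps of a round, all links are discarded when
$$(1-q^{w-s})^m\le\gamma M_0 ,$$
and all are kept otherwise. Thus $\mathcal R_1$ starts again as soon as a fresh round is at least as likely to succeed as the current one. We denote the mean waiting time of $\mathcal R_\gamma$ by $K(\mathcal R_\gamma)$.

**Result I.** *For all $N$, $p$ and $\tau$,*
$$10^{-4}F\le K^*\le K(\mathcal R_{1/2})\le22F.\tag{4}$$

The next two results concern arbitrary sequences of parameters $(N,p,\tau)$, and $\sim$ means that the ratio tends to 1.

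**Result II.** *If $v\to\infty$, then*
$$K^*\sim K(\mathcal R_1)\sim\frac1{M_0H},\qquad H=\exp\Big(-\sum_{n\ge1}\frac{o_n}n\Big),\tag{5}$$
*where*
$$o_n=\sum_{j=0}^{nN}\binom{nN}{j}\min\{p^jq^{nN-j},\,p'^jq'^{\,nN-j}\}.$$
*Moreover, $H\to1$ if $pv\to\infty$, and*
$$H\sim Np'\big[\varepsilon+(1-\varepsilon)\ln(1-\varepsilon)\big]\qquad\text{if }Np'\to0.\tag{6}$$

This covers $N\to\infty$ with $\varepsilon$ bounded away from zero, however $p$ varies. The condition $v\to\infty$ is equivalent to $B\to0$. The opposite extreme is described by the last result.

**Result III.** *If $B\to\infty$ and $B/\alpha\to\infty$, then*
$$K^*\sim K(\mathcal R_{1/B})\sim\frac B{\alpha M_0}.\tag{7}$$

## 3. Single rounds

### 3.1. The martingale $M_s$

Let $m_s$ be the number of rows without an arrival in the first $s$ steps. With the convention $0^0=1$, put
$$M_s=(1-q^{w-s})^{m_s},\qquad0\le s\le w .$$
This is the conditional probability that every row has an arrival in the first $w$ steps, so $M_s$ is a martingale. In Appendix A we show that
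$$\mathbb E\sqrt{M_s/M_0}=r_s^N\le e^{-v(q^{-s}-1)/8}\le e^{-pvs/8},\tag{8}$$
$$\mathbb E(M_s/M_0)^2\le e^{v(q^{-s}-1)/(1-\varepsilon)},\tag{9}$$
where $r_s$ is the contribution of one row.

For a round started at step $a$, let $m(a,t)$ be the number of rows without an arrival in $[a,t]$, and put $M(a,t)=(1-q^{a+\tau-t})^{m(a,t)}$.

**Remark 1.** The columns of the array may be read backwards. Hence, for fixed $t$, the sequence $M(t+1-s,t)$, $1\le s\le\min(t,w)$, has the same joint distribution as the sequence $M_s$. $\square$

### 3.2. Average number of steps under $\mathcal R_\gamma$

The length $\sigma$ of a round is the first $s\ge1$ with $m_s=0$ or $M_s\le\gamma M_0$. We have $\sigma\le w$, so the rule respects the memory time. Rounds are independent, and Wald's identity gives
$$K(\mathcal R_\gamma)=\frac{\mathbb E\sigma}{\mathbb P(m_\sigma=0)}=\frac{\sum_{s,m}f_s(m)}{\sum_{s,m}f_s(m)\,p^m}.\tag{10}$$
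Here $f_s(m)=\mathbb P(\sigma>s,\,m_s=m)$. It is obtained from $f_0(m)=\delta_{mN}$ by the recursion
$$f_s(m)=\sum_{n\ge m}f_{s-1}(n)\binom nm p^{n-m}q^m$$
when $m>0$ and $(1-q^{w-s})^m>\gamma M_0$, and it vanishes otherwise. Thus (10) is an exact formula requiring $O(N^2\tau)$ arithmetic operations.

Optional stopping gives $\mathbb EM_\sigma=M_0$, whence $\mathbb P(m_\sigma=0)\ge(1-\gamma)M_0$. For $\gamma=1$ we use instead the identity $\mathbb E(M_\sigma-M_0)^+=\mathbb E(M_0-M_\sigma)^+$. Its left side is at most $\mathbb P(m_\sigma=0)$, so
$$K(\mathcal R_1)\le\frac{\mathbb E\sigma}{M_0\,g},\qquad g=\mathbb E(1-M_\sigma/M_0)^+.\tag{11}$$

By (8) and Markov's inequality,
$$\mathbb P(\sigma>s)\le\min\{1,\gamma^{-1/2}e^{-v(e^{\alpha s}-1)/8}\}.$$
The integral of the right side over $s>0$ equals $\alpha^{-1}\mathbb E\ln\big(1+(8E-4\ln\gamma)/v\big)$. We apply Jensen's inequality to it, and also use $\mathbb E\sigma\le K_\infty$. For $\gamma<1$ this yields
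$$K(\mathcal R_\gamma)\le\frac{1+\alpha^{-1}\min\big\{1+\ln N,\ \ln\big(1+(8-4\ln\gamma)/v\big)\big\}}{(1-\gamma)M_0}.\tag{12}$$

For $\gamma=1/2$ the minimum is at most $11B$, which proves the upper bound in (4). For $\gamma=1/B$ with $B>1$ it is at most $B+\ln(8+4\ln B)$, which proves the upper bound in (7).

## 4. Arbitrary strategies

### 4.1. Blocks of steps

Let $A$ be the birth time of the oldest link present when the game ends, so that $A\le\mathcal K\le A+\tau$. Let $\pi_L$ be the supremum of $\mathbb P(1\le A\le L)$ over all strategies and all initial states. Initial states may contain links born at times $\le0$.

Condition on $\mathcal F_{bL}$ for $b=0,1,\dots$. For any strategy with finite mean,
$$1=\sum_{b\ge0}\mathbb P\big(bL<A\le(b+1)L\big)\le\pi_L\sum_{b\ge0}\mathbb P(\mathcal K>bL)\le\pi_L\frac{\mathbb E\mathcal K+L-1}L.$$
Therefore
$$K^*\ge L/\pi_L-L+1.\tag{13}$$

The event $A=1$ requires an arrival in every row during $[1,w]$, and at least one arrival at step 1. This has probability $M_0(1-q'^N)$, so
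$$K^*\ge\frac1{M_0(1-q'^N)}.\tag{14}$$

Bound (14) treats different values of $A$ separately. It ignores the fact that a player cannot prepare for all of them at once. The following inequality takes this into account.

### 4.2. The block inequality

Let $L,h,k$ be positive integers. Put $L'=L+h$ and $y=\varepsilon q^{-L'}$, and assume $y<1$, that is, $L'\le\tau$. Define
$$\rho=\frac{1-\varepsilon q^{-h}}{1-\varepsilon}\le e^{-\varepsilon(q^{-h}-1)},\qquad C=\frac{(1-\varepsilon q^{-L})^{1-k}}{1-\rho^k},\qquad\Delta=\frac{\sqrt N\,(1-q^L)\,y}{(1-y)^{3/2}}.$$
We shall prove that
$$\pi_L\le C\,(1+\Delta)\;\mathbb E\max_{1\le s\le L}M_s.\tag{15}$$
Fix a strategy and an initial state.

*Step 1: a martingale for each deadline.* For $a\ge1$ put $\theta_a(t)=1-q^{a+\tau-t}$. To an attempt made in step $u$ assign the factor $1/\theta_a(u-1)$ if it succeeds, and $\theta_a(u)/\theta_a(u-1)$ if it fails. For $L\le t\le a+\tau$, let $Z_a(t)$ be the product of these factors over all attempts in steps $L+1,\dots,t$. Since $p+q\theta_a(u)=\theta_a(u-1)$, this is a martingale with $Z_a(L)=1$.

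In any one row, step $u$ contributes at least $\theta_a(u)/\theta_a(u-1)$, whether or not an attempt is made. Telescoping gives the following bounds on the contribution of a row to $Z_a(t)$:

- at least $\theta_a(t)/\theta_a(L)$ if the memory is empty at time $t$;
- at least $1/\theta_a(L)$ if it holds a link born after $L$;
- exactly 1 if it holds a link born at or before $L$.

Let $n_0(t)$ and $n_1(t)$ count the memories of the first and third kind. Then
$$Z_a(t)\ge\theta_a(t)^{n_0(t)}\,\theta_a(L)^{-(N-n_1(t))}.\tag{16}$$

Write $Z_a=Z_a(L')$ and $n_0=n_0(L')$. For $a\le L$, let $k_a$ be the number of links held at time $L'$ that were born before $a$. At most $N-m(a,L)$ memories can hold links born in $[a,L]$, so $N-n_1(L')\ge m(a,L)-k_a$. Hence (16) gives
$$\theta_a(L')^{n_0}\le Z_a\,M(a,L)\,\theta_a(L)^{-k_a}.\tag{17}$$

*Step 2: the cost of keeping old links.* For $j\ge0$, let class $j$ consist of the $a\in[1,L]$ with $jk\le k_a<(j+1)k$. If the class is non-empty, let $a_j$ be its largest element. Select the memories that are empty at time $L'$, together with those holding the $jk$ oldest links. Let $G_j$ be the event that every selected row has an arrival in $(L',a_j+\tau]$. For an empty class put $G_j=\emptyset$. The classes and selections are $\mathcal F_{L'}$-measurable.

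If $A$ lies in class $j$, then $G_j$ occurs. Indeed, the $jk$ selected links were born before $A$ and must be replaced, and the game ends by time $a_j+\tau$. This includes the case $\mathcal K\le L'$, in which $n_0=k_A=0$ and nothing is selected.

For $a\le L$ we have $\theta_a(L)\ge1-\varepsilon q^{-L}$ and $\theta_a(L')/\theta_a(L)\le\rho$. Using (17) and $k_{a_j}\le jk+k-1$, we obtain
$$\mathbb P(G_j\mid\mathcal F_{L'})=\theta_{a_j}(L')^{n_0+jk}\le Z_{a_j}M(a_j,L)\,(1-\varepsilon q^{-L})^{1-k}\rho^{jk}.$$
Summation over $j$ gives
$$\sum_j\mathbb P(G_j\mid\mathcal F_{L'})\le\Gamma:=C\,\max_{a\le L}Z_a\,\max_{a\le L}M(a,L).\tag{18}$$

*Step 3: nearby deadlines are hard to distinguish.* In Appendix A we show that, for every $a\ge1$,
$$\mathbb E\big[(Z_{a+1}-Z_a)^+\mid\mathcal F_L\big]=\tfrac12\mathbb E\big[|Z_{a+1}-Z_a|\mid\mathcal F_L\big]\le\frac{\sqrt N\,p\,q^{a-1}y}{(1-y)^{3/2}}.\tag{19}$$
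Since $\max_{a\le L}Z_a\le Z_1+\sum_{a<L}(Z_{a+1}-Z_a)^+$, it follows that $\mathbb E[\max_{a\le L}Z_a\mid\mathcal F_L]\le1+\Delta$. The last factor in (18) is $\mathcal F_L$-measurable. By Remark 1 it has the distribution of $\max_{1\le s\le L}M_s$. Taking expectations in (18) proves (15).

## 5. The optimal game

### 5.1. All parameters: derivation of Result I

Only the lower bound remains. We distinguish four cases.

1. If $\varepsilon\ge1/60$, then $B/\alpha\le1/(pv)=1/(\varepsilon^2Np')$. By (14), $M_0K^*\ge\max\{1,1/(Np')\}$, so $F\le3601K^*$.
2. If $M_0\ge1/432$, then (1) gives $F\le864K^*$.
3. If $B/\alpha\le8$, then (14) gives $F\le9K^*$.
4. Otherwise $\varepsilon<1/60$, $M_0<1/432$ and $\alpha<B/8$.

In the last case we use $1-x\ge4^{-x}$, valid for $0\le x\le1/2$. It implies $N\varepsilon>1$, so $1/v<1/\varepsilon<N$ and $e^B=1+1/v\le2/\varepsilon$. Choose
$$L=\lfloor B/(8\alpha)\rfloor,\qquad h=L+\lceil1/\alpha\rceil,\qquad k=\lceil q^L/\varepsilon\rceil .$$
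Then $\alpha L'\le1+B/2$, and
$$y\le e\,\varepsilon\sqrt{1+1/v}\le e\sqrt{2\varepsilon}<1/2 .$$

We now estimate the three factors in (15). First, $(1-\varepsilon q^{-L})^{1-k}\le4$ and $\rho^k\le e^{1-e}<1/2$, so $C\le8$. Second, $1-q^L\le1-e^{-B}=1/(1+v)$ and $\sqrt N\varepsilon\le\sqrt v$, so $\Delta\le2^{3/2}e<8$. Third, $q^{-L}-1\le(1+1/v)^{1/8}-1\le1/(8v)$. Doob's $L^2$ inequality and (9) therefore give $\mathbb E\max_{s\le L}M_s\le3M_0$.

Thus $\pi_L\le216M_0<1/2$, and (13) gives $K^*\ge L/(432M_0)$. As $M_0F=1+B/\alpha\le17L$, we conclude that $F\le7344K^*$. This completes the proof of (4).

### 5.2. Large $v$: derivation of Result II

Let $\mathbb P'$ be the law of the array with $p'$ in place of $p$. Let $e^{S_n}$ be its density with respect to $\mathbb P$ on the first $n$ columns. Then $S_n$ is a random walk, $o_n=\mathbb E\min\{1,e^{S_n}\}$ and $e^{S_1}=M_1/M_0$. Put $e_n=\mathbb E\max_{0\le i\le n}e^{S_i}$. In Appendix B we prove (6), together with
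$$1-e^{-pv/8}\le H\le\mathbb E(1-e^{S_1})^+,\qquad1+HL\le e_L\le H\Big(L+1+\frac8{pv}\Big),\tag{20}$$
$$H\ge\big(1-2\sqrt{1-\varepsilon}\,\big)(1-q'^N).\tag{21}$$

It is enough to prove that $K^*\ge(1-o(1))/(M_0H)$ and $K(\mathcal R_1)\le(1+o(1))/(M_0H)$. By passing to subsequences, we may assume that one of the following three cases holds.

**(a) $pv\to\infty$.** Here $H\to1$, so (14) gives the lower bound. By (8), $\mathbb E\sigma\le1+8/(pv)\to1$. Also $g\ge\mathbb E(1-M_1/M_0)^+\ge H$, so (11) gives the upper bound.

**(b) $\varepsilon\to1$.** The lower bound follows from (14) and (21). For $s\ge1$, the event $\sigma>s$ requires an arrival in step 1 and $M_s>M_0$. Summing over the row of that arrival, we get
$$\mathbb P(\sigma>s)\le Np\,(1-\varepsilon)^{-1/2}r_s^{N-1}\le Np\,(1-\varepsilon)^{-1/2}e^{-pvs/16}.$$
Hence $\mathbb E\sigma\le1+16\sqrt{1-\varepsilon}/\varepsilon^2\to1$. Again $g\ge H$, and (11) applies.

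**(c) $pv$ is bounded and $\varepsilon$ tends to a limit smaller than 1.** Fix $\omega\ge1$ and put $L=\lceil\omega/(pv)\rceil$. Then $p\to0$, $pL=O(1/v)$ and $M_0\to0$.

Play $\mathcal R_1$. Let $Y_t$ be the value of $M_s/M_0$ for the round in progress after step $t$. We put $Y_t=1$ just after a reset, and $Y_t=1/M_0$ after the game has ended. In Appendix C we show that $e_L=O(1)$ and
$$\mathbb E\max_{0\le s\le L}M_s/M_0=e_L+o(1),\qquad\mathbb EY_L\ge e_L-o(1).\tag{22}$$

*Lower bound.* We choose $h$ and $k$ in (15) so that $C\to1$ and $\Delta\to0$.

- If the limit of $\varepsilon$ is positive, take $k=1$ and the largest $h$ with $y\le1-v^{-1/6}$. Then $y\to1$, so $\rho=(1-yq^L)/(1-\varepsilon)\to0$. Since $N=O(v)$, we have $\Delta=O(v^{-1/4})$.
- If $\varepsilon\to0$, put $R=\min\{v^{1/4},\varepsilon^{-1/2}\}$. Take the largest $h$ with $q^{-h}\le R$, and $k=\lceil1/(\varepsilon\sqrt R)\rceil$. Then $(k-1)\varepsilon q^{-L}\to0$ and $\rho^k\le e^{-(qR-1)/\sqrt R}\to0$. Also $y\to0$ and $\Delta=O(R/\sqrt v)\to0$.

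In both cases $\pi_L\le(1+o(1))M_0e_L\to0$. By (13) and (20),
$$K^*\ge\frac{1-o(1)}{M_0H\,\big(1+(pv+8)/\omega\big)}.$$

*Upper bound.* Let $\nu$ be the number of rounds begun in steps $1,\dots,L$. The process $Y_t$ is a martingale except for the jumps $1-M_\sigma/M_0$ at resets. Wald's identity gives $\mathbb EY_L\le1+g\,\mathbb E\nu$. By (20), $HL$ is bounded away from zero, and with (22) we obtain
$$g\,\mathbb E\nu\ge HL-o(1)=(1-o(1))HL .$$

Suppose that the last of these $\nu$ rounds is still running after step $L+s$, where $s\ge0$. Then $M(a,L+s)>M_0$ for some $a\le L$. We apply Remark 1, the maximal inequality for the supermartingale $\sqrt{M_j}$, and (8). They bound the probability of this event by
$$\mathbb P\Big(\max_{s<j\le w}M_j>M_0\Big)\le e^{-pv(s+1)/8}.$$
Summing over $s$ and using Wald's identity again, we find $\mathbb E\nu\,\mathbb E\sigma\le L+8/(pv)\le L(1+8/\omega)$. Thus (11) gives
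$$K(\mathcal R_1)\le\frac{1+8/\omega+o(1)}{M_0H}.$$
Letting $\omega\to\infty$ in both bounds proves (5).

### 5.3. Large $B$: derivation of Result III

Again only the lower bound remains. The assumptions imply $v\to0$ and $\varepsilon\to0$. If $N\varepsilon\to0$, then $M_0\to1$ and (1) suffices. Passing to subsequences, we may therefore assume that $N\varepsilon$ is bounded away from zero.

Fix an integer $n\ge4$, and put $L=\lfloor B/((n+4)\alpha)\rfloor$ and $R=q^{-L}$. Then $L\to\infty$ and $R\to\infty$. Since $\min\{N,1/v\}\le\sqrt{N/v}\le1/\varepsilon$, eventually
$$R^{n+4}\le2\min\{N,1/v,1/\varepsilon\}.\tag{23}$$
In particular, $nL\le\tau$. We shall show that success from a given block requires keeping most of the links of that block for about $nL$ steps. All errors below are uniform in the strategy and the initial state.

*Step 1: the first $nL$ steps say little about success.* In section 4.2 take $h=2L$ and $k=\lceil R^{-3/2}/\varepsilon\rceil$. Then $C\to1$, $y=\varepsilon R^3\to0$ and $\sqrt N y\le\sqrt vR^3\to0$. Since $Z_a\to1$ as $a\to\infty$, summing (19) over all $a$ shows that $\mathbb E[\max_a|Z_a-1|\mid\mathcal F_L]=o(1)$. Doob's inequality and (9) give $\mathbb E\max_{s\le L}|M_s/M_0-1|\to0$. Consequently,
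$$\mathbb E|\Gamma/M_0-1|\to0 .$$

Given $\mathcal F_{L'}$, conditioning on $G_j$ changes the law of the columns in $(L',nL]$ by a density. By (A.1), its second moment is at most $\exp\big(Ny^2R^{n-3}/(1-y)^2\big)$. This tends to 1, because $Ny^2R^{n-3}\le vR^{n+3}\le2/R$. The change in total variation is therefore $o(1)$. For every event $I\in\mathcal F_{nL}$, (18) now gives
$$\mathbb P(1\le A\le L,\ I)\le\mathbb E\big[\Gamma\,\big(\mathbb P(I\mid\mathcal F_{L'})+o(1)\big)\big]\le M_0\,\mathbb P(I)+o(M_0).\tag{24}$$

*Step 2: successful games keep their early links.* Let $I$ be the event that $\mathcal K>nL$ and that more than $N/2$ links born in $[1,L]$ are held at time $nL$. Put $l=\lceil L/\sqrt{\alpha L}\,\rceil$, so that $l/L\to0$ and $q^{-l}\to\infty$. Suppose that $1\le A\le L-l$ and that $I$ fails. There are two possibilities.

- If $\mathcal K\le nL$, every row has an arrival in $[1,nL]$. This has probability at most $e^{-NR^{-n}}\le e^{-N\varepsilon R^4/2}$, by (23).
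- Otherwise at least $N/2$ of the final links were born after $L$. With $a=L-l$, (16) gives $Z_a(a+\tau)\ge\theta_a(L)^{-N/2}$. By Markov's inequality, this has probability at most $\theta_a(L)^{N/2}\le e^{-N\varepsilon q^{-l}/2}$.

Both bounds are $o(M_0)$, since $M_0\ge e^{-2N\varepsilon}$. Together with (24), this proves
$$\mathbb P(1\le A\le L-l)\le M_0\,\mathbb P(I)+o(M_0).\tag{25}$$

*Step 3: counting the blocks.* Take a strategy with finite mean, and delay it by fewer than $L$ idle steps. By averaging over the delay, we can choose it so that $A$ falls among the last $l$ steps of a block with probability at most $l/L$.

Let $I_b$ be the event $I$ for the block $(bL,(b+1)L]$. If $b<b'<b+n$, the events $I_b$ and $I_{b'}$ exclude each other. Otherwise, at time $(b'+1)L$, each of the two blocks would supply more than half of the links. Also, $I_b$ implies $\mathcal K>(b+n)L$. Hence at most $\mathcal K/(nL)$ of these events occur.

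Apply (25) conditionally on $\mathcal F_{bL}$, on the event $\mathcal K>bL$, and sum over $b$. We get
$$1-\frac lL\le M_0\frac{\mathbb E\mathcal K}{nL}+o(M_0)\Big(\frac{\mathbb E\mathcal K}L+1\Big).$$
After the delay is removed, this gives
$$K^*\ge(n-1-o(1))\frac L{M_0}=\Big(\frac{n-1}{n+4}-o(1)\Big)\frac B{\alpha M_0}.$$
Letting $n\to\infty$ proves (7).

### 5.4. Interpretation and comparison with earlier rules

The factor $1/M_0$ in (3) is the average number of full rounds needed for one success. The other factor is the time it takes to recognize a bad round. By (8), this happens once $v(q^{-s}-1)$ is of order one. The strategy of [4] keeps playing such a round until its first link expires. Comparison with (2) gives the following.

*Fixed $p$ and $\tau$, with $N\to\infty$.* Here $K_{\rm P}\sim(\tau+1)/M_0$, whereas $K^*\sim1/M_0$. The gain tends to $\tau+1$.

*$\varepsilon$ in a fixed compact subinterval of $(0,1)$.* Here $p$ is of order $1/\tau$, and the numerator of (2) is of order $1+\tau(1-q^N)$, that is, of order $\min(N,\tau)$. The estimate in case 1 of section 5.1, together with (4), shows that (14) is sharp up to a constant. So $K_{\rm P}/K^*$ is of order $\min(N,\tau)$.

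*Fixed $p$, with $N\to\infty$ and $\tau\sim\kappa\alpha^{-1}\ln N$ for some $\kappa>0$.* The numerator of (2) is asymptotic to $\min(\kappa,1)\,\alpha^{-1}\ln N$, while $B/\ln N\to\min\{1,(2\kappa-1)^+\}$. Results I and III give
$$\frac{K^*}{K_{\rm P}}\longrightarrow\begin{cases}0,&\kappa\le1/2,\\2-1/\kappa,&1/2<\kappa<1,\\1,&\kappa\ge1.\end{cases}$$

**Remark 2.** Resetting each memory only at its own expiry is much worse for large $N$. Fix $p$ and $\tau$, and let the memories run independently in this way. By the renewal theorem, the probability that a given memory is occupied tends to $u=wp/(1+\tau p)$. It never exceeds $1-\varepsilon$, and $u<1-\varepsilon$ because $q^\tau(1+\tau p)<1$.

For any $u_1\in(u,1-\varepsilon)$ we therefore have $\mathbb P(\mathcal K\le t)\le t_0M_0+tu_1^N$, with $t_0$ independent of $N$. The mean is then at least a constant times $u_1^{-N}$. This is exponentially larger than both $K^*$ and $K_{\rm P}$. $\square$

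## Summary

We have found the smallest average time in which $N$ memories of finite lifetime can be filled simultaneously. Formula (3) gives it up to absolute constants for all parameters. Formulas (5) and (7) give its leading term when $B\to0$, and when $B$ and $B/\alpha$ both diverge. In these two regimes, resetting only a part of the system brings no asymptotic advantage. It suffices to count the empty memories and compare their number with a threshold.

The constants in (4) have not been optimized, and outside the two regimes we have no general formula for the leading coefficient. The model assumes that the state of all memories is known without delay, and it describes only the creation of the elementary links.

## Appendix A. Elementary estimates

### A.1. Derivation of (8) and (9)

Condition one row on having an arrival in its first $r$ steps, and put $x=q^r$. On the first $s\le r$ entries, the conditional law has density $(1-xq^{-s})/(1-x)$ if there is no arrival, and $1/(1-x)$ otherwise. The second moment of this density is
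$$1+\frac{x^2(q^{-s}-1)}{(1-x)^2}.\tag{A.1}$$
The ratio $M_s/M_0$ is a product of $N$ independent densities of this form with $r=w$. This proves (9).

For $s\ge1$, the number $r_s$ equals $\sum_i\sqrt{\mu_i\mu_i'}$, where $\mu=(q^s,1-q^s)$, $\mu'=(q^s-\delta,1-q^s+\delta)$ and $\delta=\varepsilon(1-q^s)/(1-\varepsilon)$. We have $\max(\mu_i,\mu_i')\le\mu_i/(1-\varepsilon)$. Therefore
$$1-r_s=\frac12\sum_i\frac{\delta^2}{(\sqrt{\mu_i}+\sqrt{\mu_i'})^2}\ge\frac{(1-\varepsilon)\delta^2}{8q^s(1-q^s)}=\frac{v(q^{-s}-1)}{8N}.$$
Since $q^{-s}-1\ge ps$, this proves (8).

### A.2. Derivation of (19)

Given $\mathcal F_L$, the variable $Z_a$ is the density of a law under which an attempt in step $t$ succeeds with probability $p_a=p/(1-x)$, where $x=q^{a+w-t}$. Entries at which no attempt is made keep the parameter $p$.

The relative entropy of two Bernoulli laws is bounded by their $\chi^2$ divergence, which here equals
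$$\frac{(p_a-p_{a+1})^2}{p_{a+1}(1-p_{a+1})}=\frac{p^3x^2}{q(1-x)^3}.$$
For $L<t\le L'$ we have $x\le q^ay$, and the sum of $x^2$ over these $t$ is at most $q^{2a}y^2/p$. There are at most $N$ attempts per step. By the chain rule, the relative entropy of the laws with densities $Z_a$ and $Z_{a+1}$ is at most
$$Np^2q^{2a-1}y^2/(1-y)^3 .$$
Pinsker's inequality now gives (19).

## Appendix B. Calculations related to $H$

### B.1. Derivation of (20)

From $\min\{1,x\}\le\sqrt x$ and (8) we get $o_n\le r_1^{nN}\le e^{-npv/8}$. Hence $H\ge1-e^{-pv/8}$ and $\sum_no_n\le8/(pv)$.

Spitzer's identity [16], for a random walk with bounded increments, is the equality of power series
$$\sum_{n\ge0}z^n\,\mathbb E\,e^{\max_{0\le i\le n}S_i}=\exp\Big(\sum_{n\ge1}\frac{z^n}n\,\mathbb E\,e^{\max(0,S_n)}\Big).$$
In our case $\mathbb Ee^{\max(0,S_n)}=2-o_n$. Put $d_0=1$ and $d_n=e_n-e_{n-1}$. Then
$$\sum_{n\ge0}d_nz^n=\frac{\phi(z)}{1-z},\qquad\phi(z)=\exp\Big(-\sum_{n\ge1}\frac{o_nz^n}n\Big).$$

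Let $V_n=\max_{0\le i\le n}S_i$, and let $\xi$ be an independent copy of $S_1$. Then $V_n$ has the law of $(\xi+V_{n-1})^+$. Since $\mathbb Ee^\xi=1$,
$$d_n=\mathbb E\big(1-e^{\xi+V_{n-1}}\big)^+,\qquad n\ge1.\tag{B.1}$$
Thus $d_n$ is non-increasing, and by Abel's theorem its limit is $\phi(1)=H$. In particular, $d_1\ge H$ and $e_L\ge1+HL$. Moreover,
$$\sum_{n\ge0}(d_n-H)=-\phi'(1)=H\sum_{n\ge1}o_n ,$$
which gives the upper bound on $e_L$.

### B.2. Derivation of (21)

Put $\beta=\sqrt{qq'}$ and $\eta=\sqrt{pp'}=p'\sqrt{1-\varepsilon}$. In the sum defining $o_n$, the term $j=0$ equals $q'^{\,nN}$. Bounding each of the other minima by the geometric mean gives
$$o_n\le q'^{\,nN}+(\beta+\eta)^{nN}-\beta^{nN}.$$
Consequently,
$$H\ge(1-q'^N)\,\frac{1-(\beta+\eta)^N}{1-\beta^N}.$$
Since $1-\beta\ge p'/2$, we have $1-\beta-\eta\ge(1-2\sqrt{1-\varepsilon})(1-\beta)$. Concavity of $x\mapsto1-(1-x)^N$ gives (21) when $2\sqrt{1-\varepsilon}<1$. Otherwise (21) is trivial.

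### B.3. Derivation of (6)

Put $U_n=\max\{0,-\xi-V_{n-1}\}$. Then $0\le U_n\le b:=N\ln(q/q')$, and (B.1) reads $d_n=\mathbb E(1-e^{-U_n})$.

The maximal inequality gives $\mathbb P(V_n>x)\le e^{-x}$, so $\mathbb EV_n$ converges. Therefore
$$\mathbb EU_n=\mathbb EV_n-\mathbb EV_{n-1}-\mathbb E\xi\ \longrightarrow\ D:=N\big[p\ln(p/p')+q\ln(q/q')\big].$$
It follows that $(1-b/2)D\le H\le D$.

If $Np'\to0$, then $b\to0$. Using $p'-p=p'\varepsilon$, we also find
$$D=Np'\big[\varepsilon+(1-\varepsilon)\ln(1-\varepsilon)+O(p'\varepsilon^2)\big].$$
Since $\varepsilon+(1-\varepsilon)\ln(1-\varepsilon)\ge\varepsilon^2/2$, formula (6) follows.

## Appendix C. Derivation of (22)

We work under the assumptions of case (c), with $\omega$ fixed. Thus $pL\to0$, $NLp\varepsilon^2=O(1)$, and eventually $L<w$.

Consider the first $L$ steps of either a single undisturbed round or the game $\mathcal R_1$. Let $\Lambda_t$ be the product, over steps $1,\dots,t$, of the ratios $M_s/M_{s-1}$ of the round in progress. After the end of the game these ratios are taken to be 1. For the single round, $\Lambda_t=M_t/M_0$. For $\mathcal R_1$, we have $Y_L=\max_{0\le t\le L}\Lambda_L/\Lambda_t$.

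The martingale $\Lambda_t$ is the density of a law $\mathbb Q$. Under $\mathbb Q$, the entry of an empty memory in step $s$ of a round has parameter
$$\frac p{1-\varepsilon q^{1-s}}=p'+O(p\varepsilon\cdot pL),$$
and the entry of an occupied memory has parameter $p=p'+O(p\varepsilon)$. Under $\mathbb P'$, a given memory is occupied at a given step with probability at most $p'L$. The chain rule and the $\chi^2$ bound show that the relative entropy of $\mathbb P'$ with respect to $\mathbb Q$ is
$$O\big(NLp\varepsilon^2\,[(pL)^2+pL]\big)\to0 .$$
By Pinsker's inequality, $\mathbb E|\Lambda_L-e^{S_L}|\to0$. By Doob's maximal inequality, $\max_{t\le L}|\Lambda_t-e^{S_t}|\to0$ in probability.

The moments
$$\mathbb Ee^{2S_L}=\Big(1+\frac{(p'\varepsilon)^2}{pq}\Big)^{NL},\qquad\mathbb Ee^{-S_L}=\Big(1+\frac{(p'\varepsilon)^2}{p'q'}\Big)^{NL}$$
are bounded, and so is $\mathbb E(M_L/M_0)^2$, by (9). Hence $\max_{t\le L}e^{S_t}$ and $\max_{t\le L}M_t/M_0$ are bounded in $L^2$. This gives $e_L=O(1)$ and, by uniform integrability, the first part of (22).

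The variable $\max_{t\le L}e^{-S_t}$ is bounded in probability, because $e^{-S_t}$ is a submartingale. It follows that
$$Y_L-\max_{0\le t\le L}e^{S_L-S_t}\to0\quad\text{in probability}.$$
The maximum on the left has the law of $\max_{0\le t\le L}e^{S_t}$, so it is uniformly integrable and has mean $e_L$. Since $Y_L\ge0$, the second part of (22) follows.
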